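\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\nN}{{\mathcal N}}
\newcommand{\rR}{{\mathcal R}}
\newcommand{\jJ}{{\mathcal J}}
\newcommand{\oO}{{\mathcal O}}
\DeclareMathOperator{\eval}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Cup products and fillings of real projective spaces]
{Cup products and aspherical fillings of standard real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Ghiggini and Niederkr\"uger
  that the standard contact $\R\PP^{2n-1}$ has no symplectically
  aspherical filling when $n>1$ is odd.  We use Gromov compactness and
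  transversality for simple spheres, but no gluing, orientations or
  Floer theory.  The proof shows that products of Stiefel--Whitney
  classes of such a filling vanish, and so it applies whenever $n$ is
  not a power of two.
\end{abstract}

\maketitle

\section{Introduction}

The complex tangencies of the unit sphere in $\C^n$ form a contact
structure which is invariant under $z\mapsto -z$.  Its quotient $\xi$
is the standard contact structure on $\R\PP^{2n-1}$.  Resolving the
singularity of $\C^n/\{\pm1\}$ gives a strong filling of $\xi$ by a
disc bundle in $\oO_{\PP^{n-1}}(-2)$, whose zero section contains
symplectic spheres.  A strong filling $(W,\omega)$ is called
\emph{symplectically aspherical} if $\omega$ vanishes on $\pi_2(W)$.
Every Liouville filling has this property, and for $n=2$ the disc
cotangent bundle of $S^2$ is an example.  We give a new proof of the
following theorem.

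\begin{thm}\label{thm:main}
  Suppose that $n>1$ is odd or, more generally, that $n$ is not a power
  of two.  Then $(\R\PP^{2n-1},\xi)$ has no symplectically aspherical
  filling, and hence no Liouville filling.
\end{thm}

The odd case is the main result of Ghiggini and Niederkr\"uger
\cite{GN}.  They put a differentiable structure on a compactified
moduli space of spheres by gluing, and then use intersection theory on
that space to show that the class of a line is divisible by two modulo
torsion.  Zhou \cite{Z1} treated all $n\ne 2^k$ by computing with
filtered symplectic cohomology; his theorem is stated for Liouville
fillings, and he notes that the proof covers aspherical ones.  In
\cite{Z2} he also excluded Liouville fillings for $n=2^k\ge4$, which
settled a conjecture of Eliashberg.  We do not treat powers of two
here.

Our argument runs as follows.  Collapsing the Reeb orbits of
$\partial W$ produces a closed manifold $\overline W$ with a divisor
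$W_\infty\cong\C\PP^{n-1}$.  Holomorphic spheres in the class of a line
which meet a point $p_0$ and a hyperplane of $W_\infty$ sweep out the
filling with degree one.  The space of such curves with a marked point
in the filling has two strata, made of smooth curves and of curves with
two non-constant components.  On each stratum we can slide the marked
point along the curve to $p_0$, so the evaluation map is null-homotopic
on each of them.  Consequently it kills the product of any two
cohomology classes of positive degree.  In \v{C}ech cohomology this
deduction needs no information on how the strata fit together, which is
why no gluing is required.  The outcome is the following statement.

\begin{thm}\label{thm:products}
  If $n\ge2$ and $W$ is a symplectically aspherical filling of
  $(\R\PP^{2n-1},\xi)$, then $w_i(W)\cup w_j(W)=0$ in $H^*(W;\Z/2)$ for
  all $i,j>0$.
\end{thm}

For odd $n\ge3$ the class $w_2(W)^2$ is already non-zero on the
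boundary, and Theorem~\ref{thm:main} follows.

Probing a filling by spheres goes back to Eliashberg, Floer and McDuff
\cite{McD}.  Our moduli space, the description of its nodal curves, the
degree of the evaluation map and the contraction of the smooth stratum
come from \cite{GN}; we prove again everything we need.  The
contraction of the nodal stratum strengthens the observation in
\cite{GN} that evaluation at the node is trivial on $H_2$.  The
condition $n\ne2^k$ arises, as in \cite{Z1}, from the characteristic
classes of the boundary, and Floer-theoretic restrictions on cup
products of fillings appear in \cite{Z2}.  The cup length estimate is
that of Lusternik and Schnirelmann, and its use on moduli spaces which
need not be manifolds is familiar from the work of Hofer \cite{Hofer}
and Floer \cite{Floer} on Lagrangian intersections.  What we add is that
both strata contract, so that this estimate can replace the gluing and
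the intersection theory of \cite{GN}.

\section{The space of lines}

From now on $n\ge2$ and $(W,\omega)$ is a connected symplectically
aspherical filling of $(\R\PP^{2n-1},\xi)$.

\subsection{Closing up the filling}

After attaching a piece of the symplectisation, we may assume that the
contact form on $\partial W$ is a constant multiple of the standard
one.  Its Reeb orbits are the fibres of $\R\PP^{2n-1}\to\C\PP^{n-1}$.
Collapsing them by a symplectic cut \cite{Lerman} gives a closed
symplectic manifold
\[
  \overline W = V\sqcup W_\infty, \qquad V=\operatorname{int}W .
\]
Here $W_\infty$ is $\C\PP^{n-1}$ with a multiple of the Fubini--Study
form, and its normal bundle is $\oO(2)$.  The symplectic neighbourhood
theorem identifies a closed neighbourhood $E$ of $W_\infty$ with a disc
bundle $\pi\colon E\to W_\infty$ in $\oO(2)$ on which $\omega$ is
K\"ahler.  Let $\jJ$ be the set of $\omega$-compatible almost complex
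structures on $\overline W$ which are standard on $E$, and let
$J\in\jJ$.  The class $\ell\in H_2(\overline W;\Z)$ of a line in
$W_\infty$ satisfies
\[
  \ell\cdot W_\infty=2, \qquad
  \langle c_1(T\overline W),\ell\rangle=n+2 .
\]

\begin{lemma}\label{lem:positivity}
  Let $D\cong\C\PP^{n-1}$ be the graph of a holomorphic section of
  $\oO(2)$ lying in the interior of $E$, for example $D=W_\infty$.  For
  a stable $J$-holomorphic map of genus zero in the class $\ell$, one
  of the following holds.
  \begin{enumerate}
  \item There is only one non-constant component, and it parametrises a
    line in $D$.
  \item The non-constant components meet $D$ at finitely many points,
    with positive multiplicities which add up to two.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A non-constant component contained in $D$ represents $d\ell$ with
  $d\ge1$.  Comparing areas, we see that $d=1$ and that all other
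  components are constant.  If there is no such component, then (2)
  holds by positivity of intersections, since $J$ is integrable near
  $D$ and $\ell\cdot D=2$.
\end{proof}

\subsection{The two strata}

Choose a hyperplane $H_\infty\subset W_\infty$ and a point
$p_0\in W_\infty\setminus H_\infty$.  The stable $J$-holomorphic maps
of genus zero in the class $\ell$ with three marked points form a
compact metrisable space, on which the evaluation maps are continuous
\cite[Chapter~5]{MS}.  Let $X$ be the subspace where the first marked
point goes to $p_0$, the second to $H_\infty$ and the third to $V$.
Then $X$ is locally compact, and evaluation at the third point is a
proper map
\[
  \eval\colon X\to V .
\]
Let $\mM\subset X$ be the open subset of curves with smooth domain.
Placing the marked points at $\infty$, $0$ and $1$ in
$S^2=\C\cup\{\infty\}$, we identify $\mM$ with the space of
$J$-holomorphic maps $u\colon S^2\to\overline W$ such that
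\[
  [u]=\ell,\qquad u(\infty)=p_0,\qquad u(0)\in H_\infty,\qquad u(1)\in V .
\]
To describe the closed subset $\nN=X\setminus\mM$, let $\rR$ be the
space of pairs $(u,v)$ of non-constant $J$-holomorphic maps
$S^2\to\overline W$ such that
\[
  [u]+[v]=\ell,\qquad u(0)=v(0),\qquad u(\infty)=p_0,\qquad
  v(\infty)\in H_\infty .
\]
Write $\C\vee\C$ for two copies of $\C$ joined at their origins, so
that such a pair defines a map $u\vee v\colon\C\vee\C\to\overline W$.
The group $G=\C^*\times\C^*$ acts on $\C\vee\C$ by rescaling the two
copies, and on $\rR$ by reparametrisation.

\begin{lemma}\label{lem:strata}
  A map in $\mM$ meets $W_\infty$ only at $0$ and $\infty$, and each
  map of a pair in $\rR$ meets it only at $\infty$.  All these
  intersections are transverse.  Moreover, there is a homeomorphism
  \[
    \nN\cong\rR\times_G(\C\vee\C)
  \]
  under which $\eval[u,v,z]=(u\vee v)(z)$.
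\end{lemma}

\begin{proof}
  A curve in $X$, or one defined by a pair in $\rR$, is not a line in
  $W_\infty$.  It passes through $p_0$ and through a point
  $q\in H_\infty$, and $q\ne p_0$.  By Lemma~\ref{lem:positivity}, its
  non-constant components therefore meet $W_\infty$ exactly twice, once
  at $p_0$ and once at $q$, and both times transversely.  This proves
  the first two assertions.

  Since $V$ is symplectically aspherical, every non-constant component
  meets $W_\infty$.  Hence a curve in $X$ has at most two of them.  By
  stability, a maximal connected union of $k\ge1$ constant components
  has at least $k+2$ points which are marked or attached to a
  non-constant component.  If it were mapped to $W_\infty$, it would
  have at most one point of each kind, which is too few.  So it is
  mapped to $V$, where it can carry only the third marked point.  It is
  then a single sphere which carries that point and joins two
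  non-constant components.

  Thus a curve in $\nN$ is given by a pair $(u,v)\in\rR$ and the
  position $z\in\C\vee\C$ of the third marked point, up to the action
  of $G$.  The constant sphere is present exactly when $z=0$.  This
  bijection is a homeomorphism: no new non-constant component appears
  in the limit of a sequence converging within $\nN$, so Gromov
  convergence amounts to smooth convergence of $u$ and $v$ and
  convergence of $z$, after rescaling.
\end{proof}

This lemma is the only place where asphericity is used.  For the filling
by $\oO_{\PP^{n-1}}(-2)$ it fails, because the nodal curves contain a
line of the zero section as a third component.

\subsection{Dimension of the strata}

We use the standard transversality theorem for simple spheres in the
following form; see \cite[Sections~3.2, 3.4 and~6.2]{MS}.  Fix $m$
distinct points on a finite disjoint union of spheres, and a
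submanifold $Z\subset\overline W{}^m$.  For $J$ in a residual subset of
$\jJ$, the following holds at every tuple of simple $J$-holomorphic
spheres with pairwise distinct images, none of which lies in $E$: the
linearised Cauchy--Riemann operators are onto, and evaluation at the
$m$ points is transverse to $Z$.

Fixing $J$ on $E$ does not affect the usual proof.  Indeed, the
Sard--Smale argument only requires the universal linearised operator to
be onto when restricted to vector fields vanishing at the $m$ points.
An element of its cokernel solves the adjoint equation away from those
points.  On each sphere it vanishes near any injective point mapped
outside $E$ and outside the other spheres, so it is zero by unique
continuation.

\begin{lemma}\label{lem:dimension}
  For generic $J\in\jJ$, the space $\mM$ is a manifold of dimension
  $2n$, and $\nN$ is a bundle with fibre $\C\vee\C$ over a manifold of
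  dimension $2n-4$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:strata}, each sphere occurring in $\mM$ or $\rR$
  passes through some point of $W_\infty$ exactly once and with
  non-zero derivative, so it is simple.  The two spheres of a pair in
  $\rR$ have different images, since only one contains $p_0$.  Neither
  lies in $E$, because spheres in $E$ have even intersection number
  with $W_\infty$.  The transversality theorem therefore applies to all
  of $\rR$, and to those $u\in\mM$ which do not lie in $E$.

  If $u\in\mM$ lies in $E$, then $\pi\circ u$ parametrises a line.  The
  holomorphic bundle $u^*T\overline W$ is an extension of
  $(\pi\circ u)^*TW_\infty\cong\oO(2)\oplus\oO(1)^{\oplus(n-2)}$ by
  $\oO(2)$, so $H^1\bigl(S^2;u^*T\overline W\otimes\oO(-2)\bigr)=0$.
  This says that the linearised operator is onto even on vector fields
  vanishing at $0$ and $\infty$.  Hence transversality holds at $u$ for
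  every $J\in\jJ$.

  Parametrised spheres in a class $A$ have index
  $2n+2\langle c_1(T\overline W),A\rangle$.  The constraints at $p_0$
  and at the node each have codimension $2n$, and the one at $H_\infty$
  has codimension $4$.  Therefore
  \begin{align*}
    \dim\mM &= 2n+2(n+2)-2n-4=2n,\\
    \dim\rR &= 4n+2(n+2)-2n-2n-4=2n .
  \end{align*}
  As the spheres are simple, $G$ acts freely and properly on $\rR$, and
  $\nN$ is a bundle over the $(2n-4)$-manifold $\rR/G$.
\end{proof}

We fix such a $J$ for the rest of the paper.

\section{Proof of the main theorem}

We write $H^*$ for \v{C}ech cohomology with coefficients in $\Z/2$, and
$H_c^*$ for its version with compact supports.  For locally compact
metrisable spaces these are the sheaf cohomology groups of
\cite[Chapter~II]{Bredon}, and for manifolds they agree with the
singular ones.  Recall that $H^*$ is homotopy invariant, and that
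$H_c^*$ is an $H^*$-module which is functorial for proper maps.  An
open inclusion $\iota$ induces an extension by zero $\iota_!$ on
$H_c^*$, which commutes with proper pull-back and satisfies
$\iota_!(\gamma)\cup c=\iota_!(\gamma\cup\iota^*c)$.  It fits into a
long exact sequence, which for $\iota\colon\mM\hookrightarrow X$ reads
\begin{equation}\label{eq:sequence}
  \cdots\longrightarrow H_c^{k-1}(\nN)\longrightarrow H_c^k(\mM)
  \overset{\iota_!}{\longrightarrow} H_c^k(X)\longrightarrow
  H_c^k(\nN)\longrightarrow\cdots .
\end{equation}

\subsection{The evaluation map has degree one}

\begin{lemma}\label{lem:ball}
  There is an open ball $B\subset V$ such that $\eval^{-1}(B)$ lies in
  $\mM$ and is mapped homeomorphically onto $B$.
\end{lemma}

\begin{proof}
  Let $s$ be the product of a linear form defining $H_\infty$ and a
  non-zero linear form vanishing at $p_0$.  This is a section of
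  $\oO(2)$, which we scale so that its graph lies in the interior of
  $E$.  The set
  \[
    U=\{\,t\,s(y) : t\in\C,\ 0<|t|<1,\ y\in W_\infty,\ s(y)\ne0\,\}
  \]
  is open in $V$ and non-empty.  Given $x=t\,s(y)\in U$, let $D$ be the
  graph of $ts$.  It contains $p_0$, $H_\infty$ and $x$, so a curve in
  $\eval^{-1}(x)$ passes through three distinct points of $D$.  By
  Lemma~\ref{lem:positivity} this curve is the line in $D$ through
  $p_0$ and $x$.  Conversely, that line meets $H_\infty$ exactly once,
  and so defines exactly one element of $\eval^{-1}(x)$, which belongs
  to $\mM$.  Thus $\eval^{-1}(U)\to U$ is a proper continuous
  bijection, hence a homeomorphism.  Take any open ball $B\subset U$.
\end{proof}

\begin{lemma}\label{lem:injective}
  The map $\eval^*\colon H_c^{2n}(V)\to H_c^{2n}(X)$ is injective.
\end{lemma}

\begin{proof}
  The non-zero element $\mu$ of $H_c^{2n}(V)\cong\Z/2$ is the extension
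  by zero of the generator of $H_c^{2n}(B)$.  Hence $\eval^*\mu$ is the
  image of the generator under
  \[
    H_c^{2n}\bigl(\eval^{-1}(B)\bigr)\longrightarrow H_c^{2n}(\mM)
    \overset{\iota_!}{\longrightarrow} H_c^{2n}(X).
  \]
  The first map is injective, because $\eval^{-1}(B)$ is an open ball
  in the $2n$-manifold $\mM$.  By Lemma~\ref{lem:dimension}, the closed
  subset $\{z=0\}$ of $\nN$ and its complement are manifolds of
  dimensions $2n-4$ and $2n-2$.  Their long exact sequence gives
  $H_c^{2n-1}(\nN)=0$, so the second map is injective
  by~\eqref{eq:sequence}.
\end{proof}

\subsection{Contraction of the strata}

\begin{lemma}\label{lem:contraction}
  The restrictions of $\eval$ to $\mM$ and to $\nN$ are both
  null-homotopic as maps to $\overline W$.
\end{lemma}

\begin{proof}
  On $\mM$, the maps $u\mapsto u(t)$ with $t\in[1,\infty]$ form a
  homotopy from $\eval$ to the constant map $p_0$.

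  On $\nN$ we first move the marked point to the node.  The maps
  $[u,v,z]\mapsto(u\vee v)(tz)$ with $t\in[0,1]$ are well defined, and
  join $\eval$ to the map $[u,v,z]\mapsto u(0)$.  To continue from the
  node to $p_0$ we need a preferred parametrisation of $u$.  Fix an
  isomorphism $T_{p_0}\overline W/T_{p_0}W_\infty\cong\C$, and let
  $\nu(u)\in\C$ be the normal component of the derivative of
  $\zeta\mapsto u(1/\zeta)$ at $\zeta=0$.  It is non-zero, because $u$
  is transverse to $W_\infty$.  Replacing $u$ by $u(\lambda\,\cdot)$
  divides $\nu(u)$ by $\lambda$, so the maps
  \[
    [u,v,z]\longmapsto u\bigl(\nu(u)\,t\bigr),\qquad t\in[0,\infty],
  \]
  are well defined.  They form a homotopy from $[u,v,z]\mapsto u(0)$ to
  the constant map $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
  Put $b=w_i(\overline W)$ and $c=w_j(\overline W)$, and let
  $a\in H_c^{2n-i-j}(V)$ be arbitrary.  By
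  Lemma~\ref{lem:contraction}, $\eval^*b$ vanishes on $\nN$ and
  $\eval^*c$ vanishes on $\mM$.  The first fact
  and~\eqref{eq:sequence} show that $\eval^*(a\cup b)=\iota_!\gamma$
  for some $\gamma\in H_c^*(\mM)$.  The second then gives
  \[
    \eval^*(a\cup b\cup c)=\iota_!(\gamma\cup\iota^*\eval^*c)=0 .
  \]
  By Lemma~\ref{lem:injective}, $a\cup b\cup c=0$ in $H_c^{2n}(V)$.
  Since $a$ is arbitrary, Poincar\'e duality implies that $b\cup c$
  restricts to zero on $V$.  This restriction is $w_i(V)\cup w_j(V)$,
  and $V$ is the interior of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $W$ is a symplectically aspherical filling.  Write
  $2n=rm$, where $r$ is a power of two and $m\ge3$ is odd; for odd $n$
  this means $r=2$.  We have
  $H^*(\R\PP^{2n-1})=(\Z/2)[\alpha]/(\alpha^{2n})$ with $\alpha$ of
  degree one, and $TW|_{\partial W}\cong T\R\PP^{2n-1}\oplus\R$ has
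  total Stiefel--Whitney class
  \[
    (1+\alpha)^{2n}=(1+\alpha^r)^m=1+\alpha^r+\cdots
  \]
  by \cite[\S4]{MiSt}.  Thus $w_r(W)^2$ restricts to $\alpha^{2r}$ on
  the boundary, and this is non-zero because $2r<2n$.  This contradicts
  Theorem~\ref{thm:products}.
\end{proof}

\end{document}
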